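\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of Theorem \ref{#1}.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\title{Pull-back Transformations of Isomonodromy Systems\\ of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
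\maketitle

\begin{abstract}
Kitaev's quadratic transformation of the sixth Painlev\'e equation comes from a
change of variable in the associated Fuchsian system. We determine the coverings
that give such transformations for systems with values in any simple Lie algebra,
on curves of any genus. For Zariski dense monodromy there are five, of degrees 2
and 4. In positive order they account for all relations between the linear problems
under algebraic changes of variable. For Schlesinger equations of order greater
than two we list the transformations completely: there are three infinite series
and one sporadic case. In particular, the Fuji--Suzuki--Tsuda system has a
quadratic transformation in every rank. We give explicit formulas.
\vspace{12pt}\\
{\bf Mathematics Subject Classification}: 34M56, 34M55, 14H30.\\
{\bf Key words}: Schlesinger equations, quadratic transformation,
$RS$-transformation, rigid local system.
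\end{abstract}

\section{Introduction}

The isomonodromic deformations of the $n\times n$ Fuchsian system
\begin{equation}\label{eq:fuchs}
\frac{d\Psi}{dz}=\sum_{i=1}^s\frac{A_i}{z-z_i}\,\Psi,\qquad A_1+\dots+A_s=0,
\end{equation}
are governed by the Schlesinger equations
\begin{equation}\label{eq:schl}
dA_i=\sum_{j\ne i}\,[A_j,A_i]\;d\log(z_i-z_j).
\end{equation}
For $n=2$, $s=4$ they reduce to the sixth Painlev\'e equation. Vid\=unas and Kitaev
\cite{VK} compare two quadratic transformations of that equation. Kitaev's \cite{K1}
relates the local monodromy differences
\begin{equation}\label{eq:kit}
\textstyle(a,a,b,b)\quad\mbox{and}\quad\left(\frac12,a,b,\frac12\right).
\end{equation}
It is induced by a quadratic substitution in $\Psi$ and a gauge transformation.
Manin's transformation \cite{M} cannot be obtained in this way. Only the first one
carries along the solution of the linear problem and preserves finiteness of its
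monodromy group, which explains its role in the construction of algebraic solutions.

Kitaev \cite{K2} called such operations $RS$-transformations, and proposed them as a
source of relations between isomonodromic special functions of any matrix size. This
raises the question of which isomonodromy systems are related by them. Rank two is
well understood. There is also a quartic transformation, and Hitchin's equation has
transformations of all degrees \cite{TOS,MV}. Diarra and Loray \cite{DL} classified the
ramified coverings that produce complete isomonodromic deformations in rank two, in
any genus. Theirs is the closest earlier work, and we claim nothing new in that
classification for rank two. We know of no corresponding result in higher rank.

The obvious generalization of (\ref{eq:kit}) does not exist. By inequality
(\ref{eq:ineq}) below, pulling back an $n\times n$ system with more than two accessory
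parameters always increases their number. However, for $n=2$ the map
$\Psi\mapsto\Psi^{-T}$ is projectively a conjugation, while for $n\ge3$ it is an outer
automorphism. It is this automorphism that has to replace the two differences
$\frac12$ in (\ref{eq:kit}).

\begin{example}\rm\label{ex:fst}
The Fuji--Suzuki--Tsuda system \cite{FS,Ts,GIL} has order $2n-2$. It is
(\ref{eq:schl}) with $s=4$, where $A_1,A_3$ have distinct eigenvalues and $A_2,A_4$
have rank one. Put the poles at $1,\tau,-1,-\tau$, and suppose that $A_3$ is conjugate
to $-A_1$ and $A_4$ to $-A_2$. This leaves $n$ essential parameters. We shall see that
\emph{every} irreducible solution can be conjugated so that
\begin{equation}\label{eq:sym}
A_3=-A_1^T,\qquad A_4=-A_2^T .
\end{equation}
Then $\Psi(-z)^T\,\Psi(z)$ is constant, and the system is pulled back by $\lambda=z^2$
from a system with poles $0,1,\tau^2,\infty$. For $n=2$ this is (\ref{eq:kit}).
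(We return to this example in Section \ref{sec:formulas}.)
\end{example}

We answer the question for Fuchsian systems with values in any simple Lie algebra.
Theorem \ref{th:five} finds the possible coverings, without any assumption on their
degree or branching. Theorem \ref{th:core} shows that allowing algebraic changes of
variable on both sides gives nothing more. Theorems \ref{th:pairs} and \ref{th:schl}
construct the transformations of maximal order, and list those of the Schlesinger
equations. Irregular singularities, and integral transformations such as Okamoto's,
are outside the scope of the paper.

Several ingredients are borrowed. The five coverings are the entries with moduli in
Singerman's list of non-maximal Fuchsian groups \cite{Si}. That list concerns
unramified maps of orbifolds, and our main task is to exclude additional branch points.
Lemma \ref{lem:short} is a standard device from \cite{DH}. The term ``core'' is taken
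from the theory of correspondences \cite{Kr}. The spectral types in Table
\ref{tab:types} are Simpson's \cite{S2}. The passage from rigidity to (\ref{eq:sym}) is
a form of Gelfand's trick with transposition; a quantum counterpart is the mutation
invariance of knot polynomials in the multiplicity-free case \cite{MC}.

\section{Statement of the results}\label{sec:results}

Let $\g$ be a complex simple Lie algebra of dimension $N$ and rank $\ell$, and let $G$
be the identity component of $\Aut\g$. A \emph{system} on a compact Riemann surface $X$
is a homomorphism
\[
\rho:\pi_1(X\setminus D)\to\Aut\g .
\]
Here $D$ is always the finite set of points with non-trivial local monodromy, called the
\emph{poles}. By the Riemann--Hilbert correspondence, $\rho$ is a regular singular
connection on a bundle of Lie algebras, up to meromorphic gauge. So Schlesinger
transformations and the removal of apparent singularities are built into the definition.
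For (\ref{eq:fuchs}) we take $\g=\sll_n$ and the projective monodromy.

We call $\rho$ \emph{inner} if its image lies in $G$, \emph{simple} if it fixes no
non-zero vector of $\g$, and \emph{dense} if the Zariski closure of its image contains
$G$. If $\rho$ is dense, every finite index subgroup of its image acts irreducibly on
$\g$ and has trivial centralizer in $\Aut\g$.

Fix a surface of genus $g$ with $s$ marked points, where $3g-3+s>0$, and non-trivial
$G$-conjugacy classes $C_1,\dots,C_s\subset\Aut\g$. The simple $\rho$ with these local
monodromies form a smooth variety. A connected component $\cR$ of it is called a
\emph{family} of type $(g,s)$. The dimension of $\cR$ modulo conjugation is \cite{W}
\begin{equation}\label{eq:order}
r=(2g-2)N+\sum_i\dim C_i .
\end{equation}
A \emph{member} of the family is a point $\rho\in\cR$ together with a complex structure
on the marked surface. The isomonodromy equations of the family have $3g-3+s$ times and
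\emph{order} $r$.

A member is \emph{very general} if $\rho$ and $(X,D)$ avoid countably many proper
subvarieties of $\cR$ and of the moduli space $\cM_{g,s}$. A family is inner, dense or
irreducible if its very general member is. A \emph{covering} is any non-constant
holomorphic map $\varphi:X\to Y$. A family \emph{admits a pull-back transformation} if its
very general member is $\varphi^*\rho_0$, for a covering of degree $d\ge2$ and a system
$\rho_0$ on $Y$. The covering may be branched anywhere, and may depend on both the times
and the monodromy.

\begin{table}[ht]\begin{center}
\begin{tabular}{|c|c|c|l|l|l|}\hline
& $(g,s)$ & $d$ & Local monodromies of $\rho_0$ & Condition & Consequence\\ \hline
1 & $(0,4)$ & 2 & $\theta_1,\theta_2,M_1,M_2$ & $r=-\Sigma$ & $r\le2\ell$\\
2 & $(0,4)$ & 4 & $\theta_1,\theta_2,\theta_3,M$ & $r=-\frac23\Sigma$ & $r\le2\ell$\\
3 & $(1,1)$ & 2 & $\theta_1,\theta_2,\theta_3,M$ & $r=-\Sigma-\tr(M|\g^{M^2})$ & \\
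4 & $(1,2)$ & 2 & $\theta_1,\dots,\theta_4,M$ & $r=-\Sigma$ & $r\le4\ell$\\
5 & $(2,0)$ & 2 & $\theta_1,\dots,\theta_6$ & $r=-\Sigma$ & $\g=\sll_2$\\ \hline
\end{tabular}\end{center}
\caption{The five coverings}\label{tab:five}
\end{table}

In Table \ref{tab:five} we have $Y=\PP^1$. The $\theta_i$ are involutions of $\g$, and
$\Sigma=\sum\tr\theta_i$. The covering is Galois with group $\mathbb Z/2$ or
$(\mathbb Z/2)^2$. It is branched exactly at the points with monodromy $\theta_i$ and,
in row 3, also at the point with monodromy $M$.

\begin{theorem}\label{th:five}
Let $(X,\rho)$ be a very general member of a dense family of order $r\ge0$. If
$\rho=\varphi^*\rho_0$ with $\deg\varphi\ge2$, then $\varphi$ and $\rho_0$ are as in one of
the rows of Table \ref{tab:five}, and the condition in that row holds.

Conversely, suppose that $\varphi$ and $\rho_0$ are as in one of the rows, that
$\varphi^*\rho_0$ is simple of the stated type, and that the condition holds. Then the
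family of $\varphi^*\rho_0$ admits this transformation.
\end{theorem}

In particular, a dense family with at least five poles on $\PP^1$, or of genus at least
three, has no pull-back transformation in any rank. Density cannot be omitted, as
Hitchin's equation shows.

Two systems $(X,\rho)$ and $(X',\rho')$ are \emph{commensurable} if $p^*\rho\cong q^*\rho'$
for some coverings $p:Z\to X$ and $q:Z\to X'$. For dense systems, Goursat's lemma and
Schlesinger's density theorem give this a concrete meaning. It holds exactly when some
algebraic relation between the independent variables makes the two adjoint fundamental
solutions algebraically dependent on each other.

\begin{theorem}\label{th:core}
Let $(X,\rho)$ be a very general member of a dense family of positive order. Then
$\rho=\varphi^*\rho_0$, where $\varphi$ is the identity or a covering from Table
\ref{tab:five}, and every system commensurable with $\rho$ is a pull-back of $\rho_0$.
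\end{theorem}

We call $\rho_0$ the \emph{core} of $\rho$. Next we describe the cases of equality in row 1.
Recall that a \emph{Chevalley involution} inverts every element of a maximal torus of $G$.
Its trace on $\g$ is $-\ell$, and every involution of $\g$ has trace at least $-\ell$.

\begin{theorem}\label{th:pairs}
Let $C_1,C_2\subset G$ be conjugacy classes with
\begin{equation}\label{eq:pair}
\dim C_1+\dim C_2=N+\ell,
\end{equation}
such that some pair in $C_1\times C_2$ fixes no non-zero vector of $\g$. Let $\theta$ be a
Chevalley involution. Then there is an inner family of order $2\ell$, with classes
$C_1,C_2,\theta C_1\theta,\theta C_2\theta$, that admits the transformation of row $1$.
Every inner family of order $2\ell$ admitting that transformation arises in this way, and
on it the product $M_1M_2$ takes a dense set of values in $G$.
\end{theorem}

For general $\g$ and smaller order we have only the criterion of Theorem \ref{th:five}.
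For the Schlesinger equations the answer is an explicit list, and density is not needed.
The \emph{spectral type} of a matrix $M$ is the partition of $n$ formed by the numbers of
Jordan blocks of size at least $k$ with eigenvalue $\lambda$, for all $k$ and $\lambda$.
For diagonalizable $M$ these are the eigenvalue multiplicities.

\begin{table}[ht]\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
Series & $n$ & Type of $M_1$ & Type of $M_2$ & Order\\ \hline
hypergeometric & $n\ge3$ & $(1,\dots,1)$ & $(n-1,1)$ & $2n-2$\\
even & $2k\ge4$ & $(k,k-1,1)$ & $(k,k)$ & $4k-2$\\
odd & $2k+1\ge5$ & $(k,k,1)$ & $(k+1,k)$ & $4k$\\
extra & $6$ & $(2,2,2)$ & $(4,2)$ & $10$\\ \hline
\end{tabular}\end{center}
\caption{Quadratic transformations of the Schlesinger equations}\label{tab:types}
\end{table}

\begin{theorem}\label{th:schl}
Consider an irreducible inner family on $\PP^1$ with $\g=\sll_n$, $s\ge4$ and order
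$r>2$. It admits a pull-back transformation if and only if $s=4$ and, for suitable loops
and monodromy matrices with $M_1M_2M_3M_4=1$:
\begin{enumerate}
\item[(i)] $M_3$ is conjugate to $M_1^{-1}$, and $M_4$ to $M_2^{-1}$;
\item[(ii)] the spectral types of $M_1,M_2$ are those of Table \ref{tab:types}, in some order;
\item[(iii)] the eigenvalues of $M_1M_2$ vary freely on the family, subject to their product
being fixed.
\end{enumerate}
The transformation is then quadratic. Such a family exists for any two conjugacy classes
of these spectral types.
\end{theorem}

Condition (iii) selects a component. It does not appear in the version of the result for
the residues $A_i$, which is Theorem \ref{th:explicit}.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be the local system with fibre $\g$ defined by $\rho$, and $\cV$ its direct image
under $X\setminus D\to X$. The Killing form makes $\cV$ self-dual. For a compact subsurface
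$S\subset X$ whose boundary avoids $D$, with interior $S^\circ$, put
\[
H(S,V)=\mbox{image of }\;H^1_c(S^\circ,\cV)\to H^1(S^\circ,\cV).
\]
Then $H(X,V)=H^1(X,\cV)$ is the tangent space of $\cR$ modulo conjugation.

Let $U$ be a local system on a connected $S$ of genus $g'$, with monodromy group $\Gamma$,
and with monodromies $x_i$ at the poles and along the boundary circles. Counting the Euler
characteristic gives
\begin{equation}\label{eq:euler}
\dim H(S,U)=(2g'-2)\dim U+\sum_i\rk(x_i-1)+\dim U^\Gamma+\dim(U^*)^\Gamma .
\end{equation}
If $\rho$ is simple then $H^2(X,\cV)=0$. For a simple closed curve
$\gamma\subset X\setminus D$ we therefore have the exact sequence
\begin{equation}\label{eq:cut}
H(X,V)\to H^1(\gamma,V)\to H^0(X\setminus\gamma,\cV)^*\to0 .
\end{equation}
We also use the standard fact that every automorphism of $\g$ fixes a non-zero vector.

Whenever $\rho=\varphi^*\rho_0$, we write $V_0,\cV_0$ for the sheaves of $\rho_0$, and
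$E\subset Y$ for its poles. Let $B$ be the union of $E$ and the branch points of $\varphi$.
The points of $B\setminus E$ are called \emph{free}. The coverings topologically equivalent
to $\varphi$, with $B$, $E$ and $D$ marked, form a Hurwitz variety $\mathcal H$. It maps to
$\cM_{g,s}$.

\begin{lemma}\label{lem:general}
Suppose that a very general member of a family is $\varphi^*\rho_0$. Then:
\begin{enumerate}
\item[(a)] $\mathcal H\to\cM_{g,s}$ is dominant;
\item[(b)] $\varphi^*:H(Y,V_0)\to H(X,V)$ is bijective;
\item[(c)] $\varphi^*:H(S,V_0)\to H(\varphi^{-1}S,V)$ is surjective for every compact
subsurface $S\subset Y$ whose boundary avoids $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are countably many topological types of $\varphi$. For (a), discard the closures of
the images of the non-dominant maps $\mathcal H\to\cM_{g,s}$.

For each type, the representations of $\pi_1(Y\setminus B)$ whose pull-back lies in $\cR$
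form a variety. Stratify it by smooth subvarieties, and discard from $\cR$ the closures of
the sets of critical values of the strata. Then every class in $H(X,V)$ is the pull-back of
a class in $H^1(Y\setminus B,V_0)$. Restriction to a finite index subgroup is injective on
cohomology. So the latter class vanishes on small loops around $B$, that is, it lies in
$H(Y,V_0)$. The same fact gives injectivity in (b).

The trace map splits $\varphi_*\cV=\cV_0\oplus\cW$, and (b) says that
\begin{equation}\label{eq:vanish}
H^1(Y,\cW)=0 .
\end{equation}
The map $H^1_c(S^\circ,\cW)\to H^1(S^\circ,\cW)$ factors through this group, which gives (c).
\end{proof}

\begin{lemma}\label{lem:commute}
If $a,b\in\Aut\g$ commute and $\g^a+\g^b=\g$, then $a=1$ or $b=1$.
\end{lemma}
\begin{proof}
The space $I=(a-1)\g=(a-1)\g^b$ lies in $\g^b$, and $[\g^a,I]\subset I$. By the
Poincar\'e--Birkhoff--Witt theorem, $U(\g)=U(\g^b)\,U(\g^a)$. Hence the ideal generated by
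$I$ is $U(\g^b)I\subset\g^b$. Since $\g$ is simple, $I=0$ or $\g^b=\g$.
\end{proof}

\begin{lemma}\label{lem:nonsep}
Let $\rho$ be very general in a dense family, and let $\gamma$ be a non-separating simple
closed curve. Then $\rho(\gamma)$ has infinite order.
\end{lemma}
\begin{proof}
Otherwise $x=\rho(\gamma)$ has the same finite order on a dense subset of $\cR$, so the first
map in (\ref{eq:cut}) is zero. Then $\h=H^0(X\setminus\gamma,\cV)$ has the same dimension as
$\g^x$. The monodromy group is generated by that of $X\setminus\gamma$ and one more element
$b$, and the two boundary circles of $X\setminus\gamma$ have monodromies $x$ and $bxb^{-1}$.
Thus $\h=\g^x=b\,\g^x$ is a non-zero invariant subspace. By density $\h=\g$. But then the
monodromy group is cyclic, a contradiction.
\end{proof}

A simple closed curve is \emph{essential} if it bounds no disc with at most one marked point.
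Lengths below are hyperbolic.

\begin{lemma}\label{lem:short}
Let $\varphi_k:X_k\to Y_k$ be a sequence in $\mathcal H$, and let $\gamma_k$ be essential
curves in $X_k\setminus D$ with lengths tending to $0$. For large $k$ there are simple closed
geodesics $\delta_k\subset Y_k\setminus B$, with lengths tending to $0$, such that a component
of $\varphi_k^{-1}\delta_k$ is homotopic to $\gamma_k$ in $X_k\setminus D$.
\end{lemma}
\begin{proof}
The collars of $\gamma_k$ have moduli tending to infinity. They contain boundedly many points
of $\varphi_k^{-1}B$, so they have essential subannuli that avoid these points and whose moduli
still tend to infinity. The core curves of the subannuli give short geodesics of
$X_k\setminus\varphi_k^{-1}B$. On this surface $\varphi_k$ is a local isometry, and a
sufficiently short closed geodesic of $Y_k\setminus B$ is a multiple of a simple one.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

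In the next two lemmas, $\rho=\varphi^*\rho_0$ is a very general member of a dense family.
Then $\rho_0$ is dense as well.

\begin{lemma}\label{lem:disc}
Let $S\subset Y$ be a closed disc whose boundary avoids $B$, and which contains at most one
point of $E$. Then each component of $\varphi^{-1}S$ is a disc containing at most one point
of $D$.
\end{lemma}
\begin{proof}
Loops in $Y\setminus S^\circ$ generate the whole monodromy group of $\rho_0$. By density,
$H^0(Y\setminus S^\circ,\cW)=0$. With (\ref{eq:vanish}) this gives $H^1_c(S^\circ,\cW)=0$.
Also $H^1_c(S^\circ,\cV_0)=0$, because it is dual to $H^1(S^\circ,\cV_0)=0$. By duality again,
$H^1(S',\cV)=0$ for each component $S'$ of $\varphi^{-1}S$. Therefore
\[
\dim H^0(S',\cV)=\chi(S')\,N-\sum_i\operatorname{codim}\g^{x_i},
\]
where the $x_i$ are the local monodromies at the poles in $S'$.

The monodromy group of $S'$ is cyclic, so the left side is positive. Hence $\chi(S')=1$ and
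$S'$ is a disc. The identity now says that the codimension of $\bigcap\g^{x_i}$ is the sum of
the codimensions of the $\g^{x_i}$. Two poles would give $\g^{x_1}+\g^{x_2}=\g$, contrary to
Lemma \ref{lem:commute}.
\end{proof}

\begin{lemma}\label{lem:annulus}
If some simple closed curve $\delta\subset Y\setminus B$ has monodromy $x$ of infinite order,
then there are no free branch points.
\end{lemma}
\begin{proof}
First we find an $x$-invariant direct summand $U\subset\g$ on which all $x^e-1$, $e\ne0$, have
the same rank $m>0$. If $x$ has an eigenvalue that is not a root of unity, take its generalized
eigenspace. Otherwise the unipotent part of $x$ is $\exp\operatorname{ad}\nu$ with $\nu\ne0$.
Take for $U$ the generalized eigenspace for the eigenvalue $1$. It contains $\nu$, and the
Killing form is non-degenerate on it. A nilpotent element is orthogonal to its centralizer,
so $\operatorname{ad}\nu\ne0$ on $U$, as required.

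Suppose that there is a free branch point. Thicken $\delta$ to an annulus $S$ containing this
point and no other point of $B$. Then $H(S,V_0)=0$. Let $S'$ be a component of $\varphi^{-1}S$
on which $\varphi$ is ramified, with genus $g'$ and $k$ boundary circles. Then $2g'+k-2>0$. The
monodromy along each boundary circle is a non-zero power of $x$. By (\ref{eq:euler}),
\[
\dim H(S',U)=2g'\dim U+(k-2)m\ge(2g'+k-2)m>0 .
\]
This contradicts Lemma \ref{lem:general}(c).
\end{proof}

\proofof{th:five}
Let $g_0$ be the genus of $Y$. We first prove that
\begin{equation}\label{eq:times}
3g-3+s\le3g_0-3+|E| .
\end{equation}

Suppose that $g\ge1$. By Lemma \ref{lem:general}(a), there is a sequence in $\mathcal H$ along
which a non-separating curve becomes arbitrarily short. Apply Lemma \ref{lem:short}, and transport
the result to $\varphi$ by a topological equivalence. We get a simple closed curve
$\delta\subset Y\setminus B$ with a non-separating component in its preimage. By Lemma
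\ref{lem:nonsep}, $\rho_0(\delta)$ has infinite order, and so $B=E$ by Lemma \ref{lem:annulus}.
Thus $\dim\mathcal H=3g_0-3+|E|$, and dominance gives (\ref{eq:times}).

Suppose that $g=0$. Then $Y=\PP^1$, and $|E|\ge3$ by density. Consider a fibre of
$\mathcal H\to\cM_{0,|E|}$; along it only the free branch points move. A very short geodesic of
$Y\setminus B$ is also very short in the fixed surface $Y\setminus E$. So it bounds a disc with
at most one point of $E$. By Lemma \ref{lem:disc}, no component of its preimage is essential in
$X\setminus D$. By Lemma \ref{lem:short} and Mumford's compactness criterion, the fibre has
relatively compact image in $\cM_{0,s}$. The cross-ratios of the points of $D$ are therefore
bounded regular functions on the fibre, and so they are locally constant. Dominance again gives
(\ref{eq:times}).

Let $Q(X,D)$ be the space of quadratic differentials with at most simple poles on $D$. A simple
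pole pulls back to a point of order $e-2$, where $e$ is the ramification index, and the unramified
points over $E$ belong to $D$. Hence $\varphi^*Q(Y,E)\subset Q(X,D)$. By (\ref{eq:times}) the two
spaces are equal.

If $2g+s\ge5$, the line bundle $K_X^2(D)$ has degree at least $2g+1$ and is very ample. The ratios
of its sections then generate $\CC(X)$, which forces $d=1$. Four types remain.

For $(g,s)=(2,0)$, the ratios generate the function field of the hyperelliptic quotient. This is
row 5. For $(1,2)$, they generate the field of a function of degree 2 having $D$ as a fibre. This
is row 4. In the other two cases $Q(X,D)$ is spanned by a differential without zeros. So $\varphi$
is unramified outside $E$, and $e\le2$ over $E$.

Let $(g,s)=(1,1)$. If $Y$ were a torus, $\varphi$ would be unramified and we would have $s\ge d$.
So $Y=\PP^1$ and $|E|=4$. The differential on $X$ has no poles, so $e=2$ at all points over $E$.
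The fibre through the pole of $\rho$ consists of $d/2$ points with conjugate local monodromies.
Hence $d=2$, which is row 3.

Let $(g,s)=(0,4)$. Then $|E|=4$, and $D$ is the set of unramified points over $E$. A point of $E$
with a ramified preimage has monodromy of order 2. This cannot hold for all four points, since the
monodromy group would be virtually abelian. So one point has $d$ unramified preimages, and $d\le4$.
If $d=3$, each of the other three points has an unramified preimage too, which is too many. The case
$d=2$ is row 1. If $d=4$, the other three points have branching $2+2$, which is row 2.

Let $r_0$ be the order of the family of $\rho_0$. The class of an involution has dimension
$(N-\tr\theta)/2$. So (\ref{eq:order}) gives
\[
2r_0=r-\Sigma\ \ \mbox{(rows 1, 4, 5)},\qquad 4r_0=r-2\Sigma\ \ \mbox{(row 2)},
\]
and $2r_0=r-\Sigma-\tr(M|\g^{M^2})$ in row 3. In each row the stated condition is thus $r=r_0$, and
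it holds by Lemma \ref{lem:general}(b). The last column follows from $\tr\theta_i\ge-\ell$. In row 5
this gives $N\le3\ell$, which holds only for $\sll_2$.

Conversely, if $r=r_0$, the injection $H(Y,V_0)\to H(X,V)$ is bijective. Then the pull-backs are dense
in $\cR$. Every marked curve of the given type carries the covering in question, so the family admits
the transformation. \done

Theorem \ref{th:core} rests on the following lemma, which does not involve general position.

\begin{lemma}\label{lem:finite}
Let $(X,\rho)$ be dense, and suppose that some $\tr\rho(\gamma)$ is transcendental. Then only finitely
many irreducible curves in $X\times X$, with non-constant projections $p,q$, satisfy
$p^*\rho\cong q^*\rho$.
\end{lemma}
\begin{proof}
Applying an automorphism of $\CC$ to the coefficients of $\rho$, we may assume that the trace is not
real. Then $\rho$ preserves no Hermitian metric. It also preserves no real subspace of $\g$ other than
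$0$ and $\g$, since by irreducibility such a subspace would be a real structure.

We use Simpson's theory \cite{S1}. An irreducible local system on a punctured curve has a tame harmonic
metric with trivial filtrations, unique up to a constant factor. Its Higgs field $\Theta$ satisfies
$|[\Theta,\Theta^*]|=O(|z|^{-2}\log^{-2}|z|)$ at the punctures. Such metrics pull back under coverings to
metrics of the same kind. Normalize the determinant of the metric on $V$ to be one. It is then an
equivariant real analytic map $u$ from the universal cover of $X\setminus D$ to the symmetric space of
unimodular Hermitian metrics on $\g$. The group $\Aut\g$ acts properly on this space. By uniqueness, each
local branch $f=q\circ p^{-1}$ of one of our curves satisfies
\begin{equation}\label{eq:uf}
u\circ f=a\,u\qquad\mbox{for some }a\in\Aut\g .
\end{equation}

In particular, $f$ preserves the finite measure $\mu=|[\Theta,\Theta^*]|$. This measure is not zero. If it
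were, the eigenspaces of $\Theta$ would be holomorphic and orthogonal, hence flat. Density would give
$\Theta=0$, and the metric would be invariant. By analyticity, $\mu$ has positive density almost everywhere.
At such points $u$ is an immersion, since $du$ of rank at most one makes $\Theta$ normal.

Suppose that there are infinitely many curves. Choose a countably infinite set of them closed under
transposition and under taking components of compositions. Outside a countable subset of $X$, it defines a
$\mu$-preserving equivalence relation with infinite classes. Almost every point is an accumulation point of
its class. Indeed, otherwise a set of positive measure would meet each class at most once. It would then have
infinitely many disjoint copies of the same measure.

So there is a point $x$ at which $u$ is an immersion, and there are branches $f_k$ with $f_k(x)$ distinct
and tending to $x$. Let $a_k$ be as in (\ref{eq:uf}). The $f_k$ are local isometries of the real analytic
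metric induced by $u$. They therefore extend to one fixed ball around $x$, and (\ref{eq:uf}) persists there.
By properness, we may assume that $f_k$ and $a_k$ converge. Then $b_k=a_{k+1}^{-1}a_k\ne1$ tends to $1$, and
\[
b_ku=u\circ f_{k+1}^{-1}\circ f_k,\qquad f_{k+1}^{-1}\circ f_k\to{\rm id}.
\]
Write $b_k=\exp(t_k\xi_k)$ with $t_k\to0$ real and $\|\xi_k\|=1$. A limit $\xi$ of the $\xi_k$ defines a vector
field tangent to the image of $u$ near $x$. By analyticity it is tangent wherever $u$ is an immersion. The
elements of $\g$ with this property form a non-zero invariant real subspace, hence all of $\g$. So the
$G$-orbit of $u(x)$ has real dimension at most 2. But its stabilizer is compact, so the orbit has real
dimension at least $N\ge3$.
\end{proof}

\proofof{th:core}
Some trace is non-constant on $\cR$. Otherwise all dense points of $\cR$ would be conjugate in $GL(\g)$. The
conjugating maps would normalize $G$, so the points would be conjugate in $\Aut\g$, and the order would be zero.
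Hence a very general $\rho$ has a transcendental trace.

The finitely many curves of Lemma \ref{lem:finite} form a generically finite algebraic equivalence relation on
$X$. Let $\varphi:X\to Y$ be the quotient. The isomorphisms $p^*\rho\cong q^*\rho$ are unique, because finite
index subgroups of the monodromy group have trivial centralizers. So they satisfy the cocycle condition, and
$\rho=\varphi^*\rho_0$. By Theorem \ref{th:five}, $\varphi$ is an isomorphism or appears in Table \ref{tab:five}.

Let $p^*\rho\cong q^*\rho'$, with $p:Z\to X$ and $q:Z\to X'$. Each component of $Z\times_{X'}Z$ maps onto one of
the curves of the lemma. Thus $\varphi\circ p$ is constant on the fibres of $q$, and
$\varphi\circ p=\varphi'\circ q$ for a covering $\varphi':X'\to Y$. The systems $\rho'$ and $\varphi'^*\rho_0$
agree on a finite index normal subgroup whose image has trivial centralizer. Hence they agree. \done

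\proofof{th:pairs}
The multiplication $C_1\times C_2\to G$ is a submersion at any pair without a fixed vector. So there is such a
pair $(M_1,M_2)$ with $h=M_1M_2$ semisimple. Choose $\theta$ inverting a maximal torus that contains $h$. Then
$\theta'=\theta h^{-1}$ is also a Chevalley involution, and $M_1M_2\theta\theta'=1$. This defines a system as in
row 1, with pull-back
\begin{equation}\label{eq:double}
(M_1,\;M_2,\;\theta M_1\theta,\;\theta M_2\theta).
\end{equation}
By (\ref{eq:pair}) its order is $2\ell=-\Sigma$, so the converse part of Theorem \ref{th:five} applies.

Now take a very general member of an inner family of order $2\ell$ admitting the transformation. Let
$S\subset Y$ be a disc containing the poles with monodromies $M_1,M_2$ and neither branch point. Its preimage
consists of two copies of $S$, separated by a curve $\gamma$ with monodromy $h=M_1M_2$. By Lemma
\ref{lem:general}(c) the diagonal map of $H(S,V_0)$ into two copies of itself is surjective. Hence $H(S,V_0)=0$.

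Put $c=\dim\g^h$ and $a=\dim(\g^{M_1}\cap\g^{M_2})$. Then (\ref{eq:euler}) gives
\[
\dim C_1+\dim C_2=N+c-2a,\qquad\mbox{so that}\qquad r=2(c-2a).
\]
By (\ref{eq:cut}), the map $H(X,V)\to H^1(\gamma,V)$ has rank $c-2a=\ell$. Let $L\subset G$ be the closure of the
set of values of $h$ on $\cR$. As $\rho$ is very general, this rank is the codimension in $L$ of a generic
conjugacy class. Each fibre of the adjoint quotient of $G$ contains only finitely many classes. So $L$ dominates
that $\ell$-dimensional quotient, and $L=G$. Thus $h$ is regular semisimple, $c=\ell$ and $a=0$. This gives
(\ref{eq:pair}). Finally, $\Sigma=-2\ell$ forces both $\theta_i$ to have trace $-\ell$, so they are Chevalley
involutions. \done

For Theorem \ref{th:schl} we recall the following results of Simpson \cite{S2} and Katz \cite{Ka}. Take three
conjugacy classes in $GL_n$ whose determinants have product 1, the third with distinct eigenvalues. Assume that
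for $0<j<n$ no product of $j$ eigenvalues from each class equals 1. Let $r_i$ be the minimal rank of
$M_i-\lambda$, $\lambda\in\CC$. An irreducible triple with product 1 exists if the dimensions of the classes add up
to $2n^2-2$ and $r_i+r_j\ge n$ for $i\ne j$. It is then unique up to conjugation. The same statements hold for
triples of matrices with zero sum; see \cite{Ko}. The conditions hold for the types in Table \ref{tab:types}
together with a generic third class.

\proofof{th:schl}
Let $\rho=\varphi^*\rho_0$ be very general, with $d\ge2$. The homomorphism from $\pi_1(Y\setminus E)$ to
$\Aut\g/G$ defines a covering $Y_1\to Y$ of degree at most 2. Since $\rho$ is inner, $\varphi$ factors through a
covering $X\to Y_1$, of degree $d_1$ say. The system on $Y_1$ is inner. By Lemma \ref{lem:general}(b) its order
$r_1$ equals $r$.

For $y\in GL_n$, let $\zeta(y)$ be the dimension of its centralizer. This is the sum of the squares of the parts
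of its spectral type. Each part for $y^e$ is a sum of at most $e$ parts for $y$, so $\zeta(y^e)\le e\,\zeta(y)$ by
the Cauchy--Schwarz inequality. Formula (\ref{eq:order}) and the Riemann--Hurwitz formula give
\begin{equation}\label{eq:ineq}
r-2=d_1(r_1-2)+\sum_{x\in X}\bigl(e_x\,\zeta(y_x)-\zeta(y_x^{e_x})\bigr)\ \ge\ d_1(r_1-2).
\end{equation}
Here $e_x$ is the ramification index over $Y_1$, and $y_x$ is the local monodromy at the image of $x$. As
$r=r_1>2$, we get $d_1=1$. So $d=2$ and $n\ge3$, and the monodromy at both branch points is outer.

The deck involution preserves $D$. A general set of at least five points of $\PP^1$ has no symmetry, and the
symmetries of four general points fix none of them. So $s=4$ and we are in row 1, with $r=-\Sigma$. The outer
involutions of $\sll_n$ are $A\mapsto-S^{-1}A^TS$. The trace is $1-n$ for symmetric $S$ and $n+1$ for skew $S$.
Since $r>0$, both are symmetric and $r=2n-2$.

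By Theorem \ref{th:pairs}, $h=M_1M_2$ is generic, which is (iii). By (\ref{eq:double}) we may take
$M_{i+2}=S^{-1}M_i^{-T}S$ for $i=1,2$. The product of the four matrices is then a scalar $\kappa$ for which
$\kappa h^{-1}$ is conjugate to $h^{-1}$. Genericity gives $\kappa=1$, so (i) holds. A common invariant subspace of
$M_1,M_2$ would confine a partial product of eigenvalues of $h$ to a finite set. So the pair is irreducible, and
(ii) follows from (\ref{eq:pair}) and Lemma \ref{lem:types}.

Conversely, assume (i)--(iii). For very general $\rho$, the pairs $(M_1,M_2)$ and $(M_3^{-T},M_4^{-T})$ are
irreducible. They lie in the same classes, and their products are $h$ and $h^T$. By uniqueness, some $S$ conjugates
the first pair to the second. Then $Sh=h^TS$, and $S$ is symmetric because $h$ has distinct eigenvalues. So $\rho$
has the form (\ref{eq:double}), with $\theta:M\mapsto S^{-1}M^{-T}S$ inverting $h$, and it is a pull-back.

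For any classes of the listed types an irreducible pair exists, by the results just recalled. Theorem
\ref{th:pairs} then provides the family. \done

\section{Explicit formulas}\label{sec:formulas}

We now express the transformations of Table \ref{tab:types} through the residues in (\ref{eq:fuchs}).

\begin{theorem}\label{th:explicit}
Let $A_1,\dots,A_4$ be an irreducible quadruple of matrices with zero sum. Suppose that $A_1,A_2$ have spectral
types from Table \ref{tab:types}, that $A_3$ is conjugate to $-A_1$, and that $A_4$ is conjugate to $-A_2$. Then
there is an invertible symmetric matrix $S$, unique up to a scalar, such that
\begin{equation}\label{eq:S}
SA_3=-A_1^TS,\qquad SA_4=-A_2^TS .
\end{equation}
\end{theorem}
\begin{proof}
Suppose first that $H=A_1+A_2$ has distinct eigenvalues that satisfy the additive form of the genericity
assumption above. The pairs $(A_1,A_2)$ and $(-A_3^T,-A_4^T)$ are irreducible, with sums $H$ and $H^T$. By uniqueness
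some $S$ conjugates one to the other. It is symmetric since $SH=H^TS$, and (\ref{eq:S}) follows by transposing.

Such quadruples exist: take an irreducible pair with generic diagonal sum, and define $A_3,A_4$ by (\ref{eq:sym}).
The irreducible quadruples with zero sum in given conjugacy classes form an irreducible variety, by
\cite[Theorem 1.2]{CB1} and the description of these quadruples as simple quiver representations in \cite{CB2}. So
the quadruples just treated are dense in it. The existence of a non-zero symmetric solution of (\ref{eq:S}) is a
closed condition, and therefore holds everywhere.

Transposing (\ref{eq:S}) shows that $S$ intertwines the whole quadruple with $(-A_3^T,-A_4^T,-A_1^T,-A_2^T)$. By
Schur's lemma, $S$ is invertible and unique up to a scalar.
\end{proof}

In the Fuji--Suzuki--Tsuda case, write $A_2=uv^T$ and $A_4=-\tilde u\tilde v^T$. We can normalize $S\tilde u=v$. Then
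$SH=H^TS$ gives, whenever $\tilde u$ is a cyclic vector of $H$,
\[
S=\bigl(v,\;H^Tv,\;\dots,\;(H^T)^{n-1}v\bigr)\,\bigl(\tilde u,\;H\tilde u,\;\dots,\;H^{n-1}\tilde u\bigr)^{-1}.
\]

In all cases choose a basis in which $S=1$, and put the poles at $z_1=1$, $z_2=\tau$, $z_3=-1$, $z_4=-\tau$. The
condition (\ref{eq:sym}) is preserved by (\ref{eq:schl}), which becomes
\begin{align*}
\frac{dA_1}{d\tau}&=\frac{[A_2,A_1]}{\tau-1}-\frac{[A_2^T,A_1]}{\tau+1},\\
\frac{dA_2}{d\tau}&=\frac{[A_1,A_2]}{\tau-1}-\frac{[A_1^T,A_2]}{\tau+1}-\frac{[A_2^T,A_2]}{\tau}.
\end{align*}
Write $A_i=K_i+P_i$ with $K_i$ skew and $P_i$ symmetric, so that $K_1+K_2=0$. Substitution shows that
\[
\Phi=\begin{pmatrix}\Psi(z)+\Psi(-z)\\ z^{-1}\bigl(\Psi(z)-\Psi(-z)\bigr)\end{pmatrix}
\]
satisfies the following Fuchsian system in $\lambda=z^2$:
\[
\frac{d\Phi}{d\lambda}=\left[\sum_{i=1}^2\frac1{\lambda-z_i^2}
\begin{pmatrix}K_i&z_iP_i\\ z_i^{-1}P_i&K_i\end{pmatrix}
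-\frac1\lambda\begin{pmatrix}0&0\\ P_1+\tau^{-1}P_2&\frac12\end{pmatrix}\right]\Phi .
\]
The exponents are $0,-\frac12$ at $\lambda=0$ and $0,\frac12$ at $\lambda=\infty$, each with multiplicity $n$. The
time changes from the cross-ratio $(\tau-1)^2/(\tau+1)^2$ to $\tau^2$, as it does for Painlev\'e VI. The
transformation preserves algebraicity of solutions and finiteness of the monodromy group.

The bounds in rows 1 and 4 of Table \ref{tab:five} are attained by dense families in every rank, and not only for
$\sll_n$.

\begin{example}\rm
Let $\g$ be of type $A_\ell$, $B_\ell$ or $C_\ell$. Let $M_1$ generate a Zariski dense subgroup of the diagonal
torus. Let $M_2$ be the image in $G$ of a pseudo-reflection, an orthogonal reflection or a symplectic transvection
$1+uv^T$, respectively, chosen generically in its class. The two classes have dimensions $N-\ell$ and $2\ell$.

For diagonal $\xi\in\g$ and $i\ne j$, the $(i,j)$ entry of $M_2\xi M_2^{-1}$ is
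\[
u_iv_j\,\bigl(\xi_j-c\,\xi_i-c\,v^T\xi u\bigr),\qquad c=(1+v^Tu)^{-1}.
\]
So for generic $\xi$ it has a non-zero component in every root space. Hence $M_1,M_2$ generate a dense subgroup, and
Theorem \ref{th:pairs} gives a quadratic transformation of order $2\ell$.

The elements $M_1$ and $(M_2M_1)^{-1}$ are semisimple. Write them as products $\theta_1\theta_2$ and
$\theta_3\theta_4$ of Chevalley involutions. Then $\theta_1\theta_2\theta_3\theta_4M_2=1$, and the pull-back in row 4
has order $4\ell=-\Sigma$. This gives a quadratic transformation for a dense family on the torus with two poles.
\end{example}

\section{Appendix}

The following computation recovers Simpson's list \cite{S2}. We include it because we need it for matrices that need
not be diagonalizable.

\begin{lemma}\label{lem:types}
Let $M_1,M_2\in GL_n$, $n\ge3$, be an irreducible pair whose conjugacy classes have dimensions adding up to
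$n^2+n-2$. Then their spectral types appear in Table \ref{tab:types}.
\end{lemma}
\begin{proof}
Let the types be $a_1\ge a_2\ge\cdots$ and $b_1\ge b_2\ge\cdots$, with $a_1\ge b_1$. The hypothesis says that
$\sum a_i^2+\sum b_j^2=n^2-n+2$, that is,
\[
\sum_ia_i(a_1-a_i)+\sum_jb_j(b_1-b_j)=n(a_1+b_1)-n^2+n-2 .
\]
The left side is non-negative, so $a_1+b_1\ge n$. There is no common eigenvector, so $a_1+b_1=n$. Put $k=b_1$ and
$m=n-2k\ge0$. The parts $a_2,a_3,\dots$ add up to $k$, and the identity becomes
\[
(k-1)m+\sum_pp\,(k-p)=2(k-1),
\]
where $p$ runs over $a_2,a_3,\dots$ and all the $b_j$.

If $k=1$ we get the hypergeometric series. Let $k\ge2$. A part $p<k$ contributes at least $k-1$, with equality only
for $p=1$ or $p=k-1$. So $m\le2$. If $m=2$, all these parts equal $k$, so $k$ divides $2k+2$; this is the extra case.
If $m=1$, there is exactly one part $p<k$, and it must be a $b_j$ equal to 1; this is the odd series. If $m=0$, there
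are exactly two parts $p<k$. They belong to the same partition and equal $k-1$ and $1$; this is the even series.
\end{proof}

\end{document}
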